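\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\IDA}{IDA}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Counting singular values of Hankel operators]{Counting singular values of Hankel operators on the Segal-Bargmann space and the Berger-Coburn phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Hu and Virtanen on weighted Segal-Bargmann spaces $F^2(\varphi)$: the description of the symbols $f$ with $H_f\in S_p$, $0<p<\infty$, and the Berger-Coburn phenomenon on $S_p$, $1<p<\infty$. The number of singular values above a given level is bounded from below by Chebyshev's inequality and from above by the Schwarz lemma, and the symbol is decomposed by a convolution. Each theorem is proved for its whole range of $p$ at once, without Toeplitz operators or partitions of unity.
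\end{abstract}

\maketitle

\section{Introduction and main results}

Let $F^2$ be the space of entire functions on $\Cn$ that are square integrable for the Gaussian measure, and let $P$ be the orthogonal projection onto it. A bounded function $f$ gives rise to the Hankel operator
$$
	H_fg=fg-P(fg),\qquad g\in F^2 .
$$
Berger and Coburn~\cite{BC87} discovered that compactness of $H_f$ forces compactness of $H_{\bar f}$. Bauer~\cite{Ba04} proved the same for the Hilbert-Schmidt class, and the question for the other Schatten classes $S_p$ was raised in~\cite{XZ04}. Hu and Virtanen~\cite{HV22,HVc} answered it for $1<p<\infty$, on a large family of weighted spaces, by first determining all symbols for which $H_f\in S_p$. The phenomenon fails when $p\le1$; see~\cite{Xia23,HVb}.

The purpose of this paper is to prove both theorems of Hu and Virtanen, in their original generality, by a shorter and more elementary argument.

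\subsection{Main results}
Throughout, $\varphi\in C^2(\Cn)$ is real valued and, for some constants $0<m\le M$,
\begin{equation}\label{weight}
	m\omega_0\le \mathrm i\partial\dbar\varphi\le M\omega_0,\qquad \omega_0=\mathrm i\partial\dbar|z|^2 .
\end{equation}
We write $dv$ for Lebesgue measure, $|E|$ for the measure of a set $E$, and $\|\cdot\|$ for the norm of $L^2(\varphi)=L^2(\Cn,e^{-2\varphi}dv)$. The entire functions in $L^2(\varphi)$ form the closed subspace $F^2(\varphi)$, with orthogonal projection $P$ and reproducing kernel $K$. The unit vectors $k_z=K(\cdot,z)/\sqrt{K(z,z)}$ span a dense subspace $\Gamma$ of $F^2(\varphi)$.

Let $\mathcal S$ be the set of measurable $f$ with $f\Gamma\subset L^2(\varphi)$. For such $f$ the operator $H_fg=(I-P)(fg)$ is defined on $\Gamma$. The statement $H_f\in S_p$ means that it has a bounded extension $F^2(\varphi)\to L^2(\varphi)$ belonging to $S_p$.

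For $f\in L^2_{\rm loc}$ and $r>0$, the local distance from $f$ to the holomorphic functions is the continuous function
$$
	G_r(f)(z)=\inf_{h\in H(B(z,r))}\bigg(\frac1{|B(z,r)|}\int_{B(z,r)}|f-h|^2\,dv\bigg)^{1/2}.
$$
One writes $f\in\IDA^p$ if $G_r(f)\in L^p=L^p(\Cn,dv)$ for some $r>0$.

\begin{theorem}[Hu and Virtanen]\label{criterion}
Let $\varphi$ satisfy \eqref{weight}, let $0<p<\infty$, and let $f\in\mathcal S$. The following are equivalent:
\begin{itemize}
\item[(A)] $H_f\in S_p$;
\item[(B)] $f\in\IDA^p$;
\item[(C)] $\int_{\Cn}\|H_fk_z\|^p\,dv(z)<\infty$.
\end{itemize}
Moreover, for every $r>0$, with constants independent of $f$,
\begin{equation}\label{norms}
	\|H_f\|_{S_p}\simeq\|G_r(f)\|_{L^p}\simeq\bigg(\int_{\Cn}\|H_fk_z\|^p\,dv(z)\bigg)^{1/p}.
\end{equation}
\end{theorem}

\begin{theorem}[Hu and Virtanen]\label{BC}
Let $\varphi$ satisfy \eqref{weight} and let $1<p<\infty$. There is a constant $C$ such that
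$$
	\|H_{\bar f}\|_{S_p}\le C\|H_f\|_{S_p}\qquad\text{for all } f\in L^\infty .
$$
In particular, for $f\in L^\infty$, $H_f\in S_p$ if and only if $H_{\bar f}\in S_p$.
\end{theorem}

\subsection{Earlier work and outline}
In~\cite{HV22}, sufficiency of (B) rests on a decomposition of $f$ by a partition of unity~\cite{HV23} and on the description of Schatten class Toeplitz operators~\cite{IVW15}. Necessity is proved separately for $p\le1$ and $p\ge1$. The first case is the harder one: it uses sparse sublattices, local Bergman projections, and a comparison of the diagonal and off-diagonal parts of a matrix. Theorem~\ref{BC} for $p<2$ needs a further study of the local holomorphic approximants of $f$, supplied in~\cite{HVc}.

Later work has extended these theorems. Fan, Wang and Zeng~\cite{FWZ} study the decay of singular values in one variable by convex trace inequalities. Xia~\cite{Xia26} settles the Berger-Coburn problem for symmetrically normed ideals on the classical space. The work closest to ours is that of Liu, Wang and Xia~\cite{LWX}. They treat approximation numbers of $H_f:F^p(\varphi)\to L^q(\varphi)$ by comparison with a diagonal operator, using the decomposition of~\cite{HV23} and assuming that the real Hessian of $\varphi$ is comparable to the identity, which is stronger than \eqref{weight}.

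The main simplification here is in the proof of necessity. Let $\Pi$ be the projection onto the $N$ singular vectors of $H_f$ whose singular values exceed $t$. For $z$ outside a set of measure $O(N)$ the vector $\Pi k_z$ is small, so $k_z-\Pi k_z$ is still bounded below near $z$. Dividing by this function gives $G_r(f)(z)\le Ct$, which proves necessity for every $p$. We have not seen this argument used for Hankel operators, although measuring a rank by $\int\|\Pi k_z\|^2dv$ is familiar from density theorems such as~\cite{RS95}.

For sufficiency we restrict $H_f$ to functions with zeros of suitable order on a lattice. This is a classical way to estimate singular values on spaces of analytic functions (compare~\cite{Pa81}), and it is the counterpart of the local Taylor approximation in~\cite{LWX}. The symbol is decomposed by convolution with a radial function, in the spirit of the averaging used for BMO in~\cite{Zh12}. Convolving twice removes the difficulty met in~\cite{HVc}.

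The overall framework is not ours. The function $G_r(f)$, division by a zero-free test function, and the splitting of $f$ into a small part and a part with small $\dbar$ go back to Luecking~\cite{Lu92}. The use of H\"ormander's theorem and of the Ahlfors-Beurling operator for this problem is taken from~\cite{HV22}.

Apart from textbook facts, we quote three results: the standard estimates for $K$, H\"ormander's theorem, and the $L^p$ boundedness of the Ahlfors-Beurling operator. None concerns Hankel operators or $\IDA$, and all three are also quoted in~\cite{HV22}. Section~\ref{prelim} contains the preliminaries. Theorem~\ref{criterion} is proved in Section~\ref{sec-criterion} and Theorem~\ref{BC} in Section~\ref{sec-BC}.

\section{Preliminaries}\label{prelim}

Constants $C$ may depend on $n$, $\varphi$, $p$, and the radii and mollifiers that have been fixed. They never depend on the symbol or on the other functions, points and levels involved.

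\subsection{The reproducing kernel and the $\dbar$-equation}
Under \eqref{weight} there are $\theta,r_0>0$ such that
$$
	|K(w,z)|\le Ce^{\varphi(z)+\varphi(w)-\theta|z-w|}\quad\text{for all } z,w,
$$
and $|K(w,z)|\ge C^{-1}e^{\varphi(z)+\varphi(w)}$ for $|z-w|<r_0$. The upper bound is due to Christ~\cite{Ch91} and Delin~\cite{De98}; for the lower bound see Schuster and Varolin~\cite{SV12}. Thus $K(z,z)\simeq e^{2\varphi(z)}$, and there is $c>0$ such that
\begin{align}
	|k_z(w)|e^{-\varphi(w)}&\le Ce^{-\theta|z-w|} &&(z,w\in\Cn),\label{k-upper}\\
	|k_z(w)|e^{-\varphi(w)}&\ge 2c &&(w\in B(z,r_0)).\label{k-lower}
\end{align}
By \eqref{k-lower}, $\mathcal S\subset L^2_{\rm loc}$. By the reproducing property,
\begin{equation}\label{sup}
	|g(w)|e^{-\varphi(w)}\le C_0\|g\|\qquad(g\in F^2(\varphi),\ w\in\Cn).
\end{equation}

\begin{theorem}[H\"ormander~\cite{Ho65}]\label{Hormander}
Let $\Omega$ be a ball or $\Cn$, and let $\psi\in C^2(\Cn)$ be real valued with $\mathrm i\partial\dbar\psi\ge\mu\omega_0$, where $\mu>0$. For every $\dbar$-closed $(0,1)$-form $\alpha$ with coefficients in $L^2(\Omega,e^{-2\psi}dv)$, the equation $\dbar\eta=\alpha$ has a solution on $\Omega$ with
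$$
	\int_\Omega|\eta|^2e^{-2\psi}dv\le C(n,\mu)\int_\Omega|\alpha|^2e^{-2\psi}dv .
$$
\end{theorem}

We also need a weighted Schwarz lemma. A function vanishes to order $\nu\ge0$ at $a$ if its derivatives of order less than $\nu$ are zero there. For holomorphic functions this imposes at most $\nu^n$ linear conditions.

\begin{lemma}\label{Schwarz}
Let $r>0$. If $g$ is entire and vanishes to order $\nu\ge0$ at $a$, then
$$
	\sup_{B(a,r)}|g|^2e^{-2\varphi}\le C\,4^{-\nu}\int_{B(a,3r)}|g|^2e^{-2\varphi}dv,
$$
with $C$ independent of $\nu$.
\end{lemma}

\begin{proof}
By \eqref{weight}, $\psi_b(w)=M|w-b|^2-\varphi(w)$ is plurisubharmonic for each $b\in\Cn$. Hence so is $|g|^2e^{2\psi_b}$, and the sub-mean value inequality gives
\begin{equation}\label{submean}
	|g(b)|^2e^{-2\varphi(b)}\le C\int_{B(b,r)}|g|^2e^{-2\varphi}dv .
\end{equation}
For $w\in B(a,r)$ put $w_\zeta=a+\zeta(w-a)$. The function $\zeta^{-\nu}g(w_\zeta)$ is entire in $\zeta$, so $|\zeta^{-\nu}g(w_\zeta)|e^{\psi_a(w_\zeta)}$ is subharmonic. Its value at $\zeta=1$ is at most its maximum on $|\zeta|=2$, whence
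$$
	|g(w)|e^{-\varphi(w)}\le 2^{-\nu}e^{4Mr^2}\sup_{B(a,2r)}|g|e^{-\varphi}.
$$
Now apply \eqref{submean} at the points $b\in B(a,2r)$.
\end{proof}

\subsection{Decomposition of the symbol}
Given $r>0$, tile $\Cn$ by a grid of closed cubes $Q_a$ of diameter $r/2$, indexed by their centers $a$. The balls $B(a,3r)$ contain these cubes and have bounded overlap. For $f\in L^2_{\rm loc}$ and $u\in C^\infty(\Cn)$, define the sequence $d(f,u)$ by
$$
	d_a(f,u)=\bigg(\int_{Q_a}\big(|f-u|^2+|\dbar u|^2\big)\,dv\bigg)^{1/2}.
$$
By a mollifier we mean a radial, nonnegative $\rho\in C_c^\infty(\Cn)$ with integral one.

\begin{lemma}\label{mollify}
Let $\rho$ be a mollifier supported in $B(0,r/2)$. For $0<p<\infty$ and $f\in L^2_{\rm loc}$, the function $u=f*\rho$ satisfies
$$
	\|d(f,u)\|_{\ell^p}+\|\dbar u\|_{L^p}\le C\|G_r(f)\|_{L^p}.
$$
\end{lemma}

\begin{proof}
Let $z\in Q_a$ and $h\in H(B(z,r))$. Since $Q_a+B(0,r/2)\subset B(z,r)$, the mean value property gives $h*\rho=h$ near $Q_a$. Therefore, on $Q_a$,
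$$
	f-u=(f-h)-(f-h)*\rho,\qquad \dbar u=(f-h)*\dbar\rho .
$$
By the Cauchy-Schwarz inequality, both convolutions are bounded on $Q_a$ by $C\|f-h\|_{L^2(B(z,r))}$. Taking the infimum over $h$, we get
$$
	d_a(f,u)+|\dbar u(z)|\le CG_r(f)(z),\qquad z\in Q_a .
$$
Raise this to the power $p$, integrate over $Q_a$, and sum over $a$.
\end{proof}

\subsection{Schatten classes}
The singular values of a bounded operator $T$ between Hilbert spaces are $s_j(T)=\inf\{\|T-A\|:\rank A\le j\}$, $j\ge0$. Let $N_T(t)$ be the number of them that exceed $t$. Then
\begin{equation}\label{layer}
	\|T\|_{S_p}^p=\sum_js_j(T)^p=p\int_0^\infty N_T(t)\,t^{p-1}dt .
\end{equation}
If $\|Tg\|\le t\|g\|$ on a closed subspace of codimension $N$, then $s_N(T)\le t$, so $N_T(t)\le N$. Conversely, if $T$ is compact, its singular value decomposition provides an orthogonal projection $\Pi$ of rank $N_T(t)$ with $\|T(I-\Pi)\|\le t$.

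\section{Proof of Theorem~\ref{criterion}}\label{sec-criterion}

We begin with the lower estimates.

\begin{proposition}\label{lower}
Let $f\in\mathcal S$ and $G=G_{r_0}(f)$. Then $G(z)\le C\|H_fk_z\|$ for all $z$. If $H_f$ is compact, then
\begin{equation}\label{count-lower}
	|\{G>Ct\}|\le CN_{H_f}(t)\qquad(t>0).
\end{equation}
Consequently $\|G\|_{L^p}\le C\|H_f\|_{S_p}$ for $0<p<\infty$.
\end{proposition}

\begin{proof}
For $g\in\Gamma$ the function $h=fg-H_fg$ is entire. If $H_f$ is bounded, this remains true for all $g\in F^2(\varphi)$. Indeed, if $g_j\in\Gamma$ and $g_j\to g$, then $g_j\to g$ locally uniformly by \eqref{sup}, so the entire functions $fg_j-H_fg_j$ converge to $h$ in $L^2_{\rm loc}$. In either case $f-h/g=(H_fg)/g$ wherever $g\ne0$, and so
\begin{equation}\label{divide}
	|g|e^{-\varphi}\ge c\ \text{ on } B(z,r_0)\quad\Longrightarrow\quad G(z)\le C\|H_fg\| .
\end{equation}
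The choice $g=k_z$ proves the first assertion, by \eqref{k-lower}.

Now let $H_f$ be compact and put $N=N_{H_f}(t)$. Choose an orthogonal projection $\Pi$ of rank $N$ with $\|H_f(I-\Pi)\|\le t$, and an orthonormal basis $e_1,\dots,e_N$ of its range. Then
$$
	\int_{\Cn}\|\Pi k_z\|^2dv(z)=\sum_{j=1}^N\int_{\Cn}\frac{|e_j(z)|^2}{K(z,z)}\,dv(z)\le CN .
$$
By Chebyshev's inequality, $C_0\|\Pi k_z\|\le c$ for all $z$ outside a set of measure at most $CN$. For such $z$, \eqref{k-lower} and \eqref{sup} show that $g=k_z-\Pi k_z$ satisfies $|g|e^{-\varphi}\ge c$ on $B(z,r_0)$. Since $\|H_fg\|\le t$, \eqref{divide} gives $G(z)\le Ct$. This proves \eqref{count-lower}. The last assertion follows on integrating against $t^{p-1}dt$ and using \eqref{layer}.
\end{proof}

The upper estimates hold for an arbitrary smooth $u$, which will be useful in Section~\ref{sec-BC}.

\begin{proposition}\label{upper}
Let $0<p<\infty$ and $r,R>0$. For $f\in\mathcal S$ and $u\in C^\infty(\Cn)$,
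$$
	\|H_f\|_{S_p}^p+\int_{\Cn}\|H_fk_z\|^pdv(z)+\|G_R(f)\|_{L^p}^p\le C\sum_a d_a(f,u)^p .
$$
\end{proposition}

\begin{proof}
Write $d_a=d_a(f,u)$ and assume that the right-hand side is finite. Put
$$
	q(g)=\Big(\sum_ad_a^2\,\sup_{Q_a}|g|^2e^{-2\varphi}\Big)^{1/2}.
$$
By Lemma~\ref{Schwarz} with $\nu=0$, $q$ is a continuous seminorm on $F^2(\varphi)$. Clearly $\|(f-u)g\|^2+\|g\,\dbar u\|^2\le q(g)^2$.

For $g\in\Gamma$, Theorem~\ref{Hormander} gives $\eta$ with $\dbar\eta=g\,\dbar u=\dbar(ug)$ and $\|\eta\|\le Cq(g)$. The function $h=ug-\eta$ is entire, and $fg-h=(f-u)g+\eta$ has norm at most $Cq(g)$. As $fg\in L^2(\varphi)$, it follows that $h\in F^2(\varphi)$. Since $\|H_fg\|$ is the distance from $fg$ to $F^2(\varphi)$,
\begin{equation}\label{main-ineq}
	\|H_fg\|\le Cq(g).
\end{equation}
Thus $H_f$ is bounded, and \eqref{main-ineq} extends to all $g\in F^2(\varphi)$.

\smallskip
\emph{The first term.} For $t>0$, let $\nu_a(t)$ be the least integer $\nu\ge0$ with $2^{-\nu}d_a\le t$. It is zero for all but finitely many $a$. The functions in $F^2(\varphi)$ that vanish to order $\nu_a(t)$ at every $a$ form a closed subspace of codimension at most $\sum_a\nu_a(t)^n$. On this subspace, \eqref{main-ineq} and Lemma~\ref{Schwarz} give
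$$
	\|H_fg\|^2\le Ct^2\sum_a\int_{B(a,3r)}|g|^2e^{-2\varphi}dv\le Ct^2\|g\|^2 .
$$
Hence
\begin{equation}\label{count-upper}
	N_{H_f}(Ct)\le\sum_a\nu_a(t)^n .
\end{equation}
By \eqref{layer} and the substitution $t=d_as$,
$$
	\|H_f\|_{S_p}^p\le C\sum_a\int_0^\infty\nu_a(t)^n\,t^{p-1}dt
	=C\sum_ad_a^p\int_0^1\big\lceil\log_2(1/s)\big\rceil^ns^{p-1}ds ,
$$
and the last integral is finite.

\smallskip
\emph{The other two terms.} Apply Theorem~\ref{Hormander} on $B=B(z,R)$ with $\psi(w)=|w-z|^2$. It gives $\eta$ with $\dbar\eta=\dbar u$ on $B$ and $\|\eta\|_{L^2(B)}\le C\|\dbar u\|_{L^2(B)}$, where $C$ does not depend on $z$. Since $u-\eta\in H(B)$,
$$
	G_R(f)(z)^2\le C\int_B|f-u+\eta|^2dv\le C\sum_{|a-z|<R+r}d_a^2 .
$$
Combining this with \eqref{main-ineq} for $g=k_z$ and with \eqref{k-upper}, we obtain
$$
	\|H_fk_z\|^2+G_R(f)(z)^2\le C\sum_ad_a^2e^{-2\theta|z-a|}\le C\sup_ad_a^2e^{-\theta|z-a|},
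$$
because $\sum_ae^{-\theta|z-a|}\le C$. Therefore
$$
	\|H_fk_z\|^p+G_R(f)(z)^p\le C\sum_ad_a^pe^{-p\theta|z-a|/2},
$$
and it remains to integrate in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Denote the last quantity in \eqref{norms} by $I_p(f)$. Proposition~\ref{upper} with $u=f*\rho$ and Lemma~\ref{mollify} give, for all $r,R>0$,
$$
	\|H_f\|_{S_p}+I_p(f)+\|G_R(f)\|_{L^p}\le C\|G_r(f)\|_{L^p}.
$$
In particular, the quantities $\|G_r(f)\|_{L^p}$ for different $r$ are comparable. By Proposition~\ref{lower},
$$
	\|G_{r_0}(f)\|_{L^p}\le C\min\big\{\|H_f\|_{S_p},\,I_p(f)\big\}.
$$
These two inequalities prove \eqref{norms}, and with it the equivalence of (A), (B) and (C).
\end{proof}

\section{Proof of Theorem~\ref{BC}}\label{sec-BC}

The Ahlfors-Beurling operator $\mathfrak T$ is convolution with $\mathrm{p.v.}\,(-1/(\pi z^2))$ on $\C$. It is bounded on $L^p(\C)$ for $1<p<\infty$, and $\dbar\,\mathfrak T\chi=\mathfrak T\dbar\chi=\partial\chi$ for $\chi\in C_c^\infty(\C)$; see \cite[Chapter~4]{AIM09}. By density, $\dbar\,\mathfrak T\chi=\partial\chi$ in the sense of distributions for all $\chi\in L^p(\C)$.

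The next lemma is the smooth case of \cite[Lemma~7.1]{HV22}. We include a short proof.

\begin{lemma}\label{Beurling}
Let $1<p<\infty$. Then $\|\partial u\|_{L^p}\le C\|\dbar u\|_{L^p}$ for every bounded $u\in C^\infty(\Cn)$.
\end{lemma}

\begin{proof}
Let $n=1$ and $\dbar u\in L^p$. The locally integrable function $F=\partial u-\mathfrak T\dbar u$ satisfies $\dbar F=0$, so it is entire by Weyl's lemma. Thus $F(z)$ is the mean of $F$ over the disk $B(z,R)$, for any $R$. The mean of $\partial u$ is $O(R^{-1})$ by Green's formula, since $u$ is bounded. The mean of $\mathfrak T\dbar u$ is $O(R^{-2/p})$ by H\"older's inequality. Letting $R\to\infty$ gives $F=0$, that is, $\partial u=\mathfrak T\dbar u$, and the estimate follows.

For $n>1$, apply this to $\partial u/\partial z_j$ on each complex line parallel to the $z_j$-axis and integrate over the remaining variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BC}]
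Let $f\in L^\infty$ and $H_f\in S_p$. Take $r=r_0$ and a mollifier $\rho$ supported in $B(0,r/4)$, so that $\rho*\rho$ is a mollifier supported in $B(0,r/2)$. Put
$$
	u_0=f*\rho,\qquad u=u_0*\rho=f*(\rho*\rho).
$$
Lemma~\ref{mollify}, applied to both mollifiers, and Proposition~\ref{lower} give
\begin{equation}\label{both}
	\|d(f,u)\|_{\ell^p}+\|\dbar u_0\|_{L^p}\le C\|H_f\|_{S_p}.
\end{equation}
Since $|\dbar\bar u|=|\partial u|$ and $\partial u=(\partial u_0)*\rho$, H\"older's inequality yields
$$
	d_a(\bar f,\bar u)\le d_a(f,u)+C\sup_{Q_a}|\partial u|\le d_a(f,u)+C\|\partial u_0\|_{L^p(B(a,r))}.
$$
The function $u_0$ is smooth and bounded. Hence Proposition~\ref{upper} for the pair $(\bar f,\bar u)$, Lemma~\ref{Beurling} and \eqref{both} give
$$
	\|H_{\bar f}\|_{S_p}\le C\|d(\bar f,\bar u)\|_{\ell^p}
	\le C\big(\|d(f,u)\|_{\ell^p}+\|\partial u_0\|_{L^p}\big)\le C\|H_f\|_{S_p}.
$$
The converse implication follows by exchanging $f$ and $\bar f$.
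\end{proof}

\begin{remark}
Boundedness of $f$ served only to make the mean of $\partial u_0$ over large disks tend to zero, and $u_0(z)=o(|z|)$ is enough for that. So Theorem~\ref{BC} holds for every $f\in\mathcal S$ with $\int_{B(z,1)}|f|\,dv=o(|z|)$ as $z\to\infty$. Here $o$ cannot be replaced by $O$: for $f(z)=z_1$ we have $G_r(f)=0$, while $G_r(\bar f)$ is a positive constant.
\end{remark}

\end{document}
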